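\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Envy}{\mathrm{Envy}}
\newcommand{\Err}{\mathrm{Err}}

\title{Pathwise Stability and Online Fair Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study PACE, an algorithm that divides a stream of items among agents by
repeated auctions. Liao, Gao and Kroer bounded its regret, envy, utilities and
expenditures under corrupted, ergodic and periodic input, by extending the theory
of dual averaging to each of these models. We give a short, self-contained proof
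of all three theorems in which the analysis of the algorithm uses no probability.
On every item sequence, PACE tracks the equilibrium up to the discrepancy of the
sequence, which is the largest deviation of certain fixed sums from their average
behavior. Doob's inequality then bounds the discrepancy in all three models. The
proof also sharpens the results. Nonstationarity of size $\delta$ over $t$ steps
adds $\tilde O(\delta t)$ to regret and envy instead of $\tilde O(\sqrt\delta\,t)$,
and period $q$ gives mean-square error $\tilde O(q/t)$ instead of $\tilde O(q^2/t)$.
\end{abstract}

\section{Introduction}

In online fair allocation, items appear one by one, and each must be given to one
of $n$ agents before the next is seen. The aim is to come close to the fair and
efficient allocation that could be computed in hindsight. The PACE algorithm of
\citet{gao2021} auctions each item, with every agent bidding her value scaled by
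the reciprocal of her average utility so far. For i.i.d.\ items, it converges to a
competitive equilibrium from equal incomes.

The main results of \citet[Theorems 1--3]{liao2022} extend this guarantee to three
kinds of nonstationary input. Their proof has three layers. It starts from the
last-iterate inequality of \citet{xiao2010} for strongly convex dual averaging. It
then controls the correlation between the iterates and the data, with a separate
regret decomposition for each input model. Finally, it returns from dual iterates
to utilities, expenditures, regret and envy through three theorems of
\citet{gao2021}. The three input models, however, have an elementary feature in
common: sums of a fixed bounded function of the items are concentrated. This
suggests a question.
\begin{center}
\emph{Is the concentration of a few fixed sums all that PACE needs?}
\end{center}
We show that it is, and that $2n$ functions suffice.

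\subsection{Summary of Contributions}

\textbf{One deterministic bound for all input models.}
We compare each agent's cumulative utility directly with her equilibrium utility.
A group of agents that is ahead of the rest bids less aggressively, so it wins only
items that it would also win in equilibrium. This keeps any agent from getting far
ahead. A telescoping sum shows that the agents cannot be far behind in total.
Hence no agent is far behind either. The argument uses neither strong convexity
nor the convergence theory of dual averaging, and it never conditions on the state
of the algorithm. Only textbook facts are used without proof.

\medskip\noindent\textbf{Sharper guarantees.}
We obtain Theorems 1--3 of \citet{liao2022} for the same algorithm and under the
same assumptions, with $\delta^2$ in place of $\delta$ and $q/t$ in place of
$q^2/t$. Their intermediate theorems on general dual averaging are not needed, and
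we do not reprove them.

\medskip
Appendix~\ref{app:related} discusses earlier work and the origins of the ideas we use.

\medskip\noindent\textbf{Notation.}
We write $\Delta_n$ for the simplex in $\R^n$, $1_n$ for the all-ones vector,
$\|\cdot\|$ for the Euclidean norm, and $\|P-P'\|_\TV=\sup_B|P(B)-P'(B)|$. For
$z\in\R^n$ and $S\subseteq[n]$, let $z(S)=\sum_{i\in S}z_i$. As in
\citet{liao2022}, the parameter $\delta_0$ of PACE is a constant, and $\tilde O$
hides polynomials in $n$, $\log t$ and the bound $V$ on values. We have not
optimized these polynomials.

\section{Preliminaries on Online Fair Allocation}

A sequence $\gamma=(\theta^1,\dots,\theta^t)$ of items from a measurable space
$\Theta$ is drawn from a distribution $Q$. Let $Q^\tau$ be the law of
$\theta^\tau$, and let $\bar Q=\frac1t\sum_{\tau=1}^tQ^\tau$. Agent $i\in[n]$ has a
measurable valuation $v_i:\Theta\to[0,V]$ with $\int v_i\,d\bar Q=1$. In particular
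$V\ge1$. Almost surely no item lies in a given $\bar Q$-null set, so we may alter
functions on such sets. Thus essentially bounded valuations are covered too.

An allocation splits item $\tau$ according to a vector $x^\tau\in\Delta_n$. Agent
$i$ values the bundle of agent $k$ at
$\langle v_i(\gamma),x_k\rangle=\sum_\tau v_i(\theta^\tau)x_k^\tau$. Given positive
multipliers $\beta\in\R^n$, we call $\beta_iv_i(\theta)$ the \emph{bid} of agent
$i$ for $\theta$. A split of $\theta$ \emph{follows} $\beta$ if it is supported on
the highest bidders.

\subsection{Benchmarks: The Underlying and Hindsight Allocations}

Both benchmarks solve the program of \citet{eisenberg1959}. The \emph{underlying
allocation} $x^*$ maximizes $\sum_i\log\int v_ix_i\,d\bar Q$ over measurable
$x:\Theta\to\Delta_n$. The maximum is attained because the feasible set is weakly
compact in $L^2(\bar Q)^n$, and the optimal utilities are unique by strict
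concavity. Put
\[
y_i(\theta)=v_i(\theta)x_i^*(\theta),\qquad
u_i^*=\int y_i\,d\bar Q,\qquad
\beta_i^*=\frac1{nu_i^*}.
\]
Differentiating the objective from $x^*$ toward any other allocation $x$ gives
$\int\sum_i\beta_i^*v_i(x_i-x_i^*)\,d\bar Q\le0$. Taking an $x$ that follows
$\beta^*$ shows that $x^*$ follows $\beta^*$ almost everywhere, and we may assume
that it does so everywhere. Consequently
$\beta_i^*\le\int\max_j\beta_j^*v_j\,d\bar Q=\sum_j\beta_j^*u_j^*=1$. Since also
$u_i^*\le1$,
\begin{equation}\label{eq:range}
u_i^*,\ \beta_i^*\in[1/n,1].
\end{equation}

The \emph{hindsight allocation} $x^\gamma$ maximizes
$\sum_i\log\langle v_i(\gamma),x_i\rangle$. Write
$U_i^\gamma=\langle v_i(\gamma),x_i^\gamma\rangle$ and $u^\gamma=U^\gamma/t$. By
the same differentiation, $x^\gamma$ follows the multipliers
$\beta_i^\gamma=1/(nu_i^\gamma)$ on every item. If some agent values all $t$ items
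at zero, we call $\gamma$ \emph{degenerate} and let $x^\gamma$ be any allocation.

\subsection{The PACE Algorithm}

Fix $\delta_0>0$, and let $h=1+\delta_0$ and $\ell=1/(nh)$. Define
\[
\phi(a)=\max\big\{\ell,\ \min\{h,\,1/(na)\}\big\}\quad(a>0),\qquad\phi(0)=h.
\]
PACE starts from $U^0=\bar u^0=0$ and $\beta^1=h1_n$. At time $\tau$ it gives
$\theta^\tau$ to a highest bidder under $\beta^\tau$, with ties broken arbitrarily.
With $x^\tau$ the indicator vector of the winner, it then sets
\[
u_i^\tau=v_i(\theta^\tau)x_i^\tau,\qquad
U_i^\tau=U_i^{\tau-1}+u_i^\tau,\qquad
\bar u_i^\tau=U_i^\tau/\tau,\qquad
\beta_i^{\tau+1}=\phi(\bar u_i^\tau).
\]
The map $\phi$ is $nh^2$-Lipschitz, and $\phi(u_i^*)=\beta_i^*$ by
\eqref{eq:range}. Since $|\bar u_i^\tau-\bar u_i^{\tau-1}|\le V/\tau$,
\begin{equation}\label{eq:variation}
\sum_{\tau=1}^t|\beta_i^{\tau+1}-\beta_i^\tau|\le W:=nh^2V(1+\log t).
\end{equation}

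\subsection{Performance Metrics}

The regret, envy and average expenditure of agent $i$ are
\[
\Reg_{i,t}=U_i^\gamma-U_i^t,\qquad
\Envy_{i,t}=\max_k\langle v_i(\gamma),x_k\rangle-U_i^t,\qquad
\bar b_i^t=\frac1t\sum_{\tau=1}^t\beta_i^\tau u_i^\tau.
\]
We collect the three squared errors studied by \citet{liao2022} in one quantity,
\[
\Err_t=\|\bar b^t-(1/n)1_n\|^2+\|\bar u^t-u^*\|^2+\|\bar u^t-u^\gamma\|^2.
\]

\section{Main Results}\label{sec:main}

Each bound below is uniform over the agents and over the distributions $Q$ in the
stated class. Total variation distances are at most one, so we take
$0\le\delta\le1$. Then $\delta^2\le\delta\le\sqrt\delta$, and each theorem implies
the theorem with the same number in \citet{liao2022}.

\subsection{Independent Input with Corruption}

Let $\sfC^{\mathrm{ID}}(\delta)$ consist of the product distributions $Q$ with
$\frac1t\sum_{\tau=1}^t\|Q^\tau-\bar Q\|_\TV\le\delta$.

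\begin{theorem}[Independent Case]\label{thm:indep}
For $Q\in\sfC^{\mathrm{ID}}(\delta)$, PACE satisfies
\[
\E[\Reg_{i,t}],\ \E[\Envy_{i,t}]=\tilde O(\sqrt t+\delta t),\qquad
\E[\Err_t]=\tilde O(1/t+\delta^2).
\]
\end{theorem}

In particular, the i.i.d.\ rates persist as long as $\delta=O(1/\sqrt t)$.

\subsection{Ergodic Input}

For $1\le\iota\le t-1$, let $Q^{\tau+\iota}(\theta^{1:\tau})$ be the conditional
law of $\theta^{\tau+\iota}$ given the first $\tau$ items. Let
$\sfC^{\mathrm E}(\delta,\iota)$ consist of the $Q$ for which some distribution
$\Pi$ on $\Theta$ satisfies $\|Q^{\tau+\iota}(\theta^{1:\tau})-\Pi\|_\TV\le\delta$
for all $1\le\tau\le t-\iota$ and all $\theta^{1:\tau}$.

\begin{theorem}[Ergodic Case]\label{thm:ergodic}
For $Q\in\sfC^{\mathrm E}(\delta,\iota)$, PACE satisfies
\[
\E[\Reg_{i,t}],\ \E[\Envy_{i,t}]=\tilde O(\sqrt{\iota t}+\delta t),\qquad
\E[\Err_t]=\tilde O(\iota/t+\delta^2).
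\]
\end{theorem}

\subsection{Periodic Input}

Suppose that $q$ divides $t$. Let $\sfC^{\mathrm P}(q)$ consist of the $Q$ under
which the $t/q$ consecutive blocks of $q$ items are i.i.d. Any dependence inside a
block is allowed.

\begin{theorem}[Periodic Case]\label{thm:periodic}
For $Q\in\sfC^{\mathrm P}(q)$, PACE satisfies
\[
\E[\Reg_{i,t}],\ \E[\Envy_{i,t}]=\tilde O(\sqrt{qt}),\qquad
\E[\Err_t]=\tilde O(q/t).
\]
\end{theorem}

The rate $\sqrt{qt}$ is the one stated by \citet{liao2022}, although their argument
passes through a mean-square error of order $q^2/t$ and so yields $q\sqrt t$. The
rate $q/t$ cannot be improved. For a single agent whose value is constant on each
block and uniform on $\{0,2\}$, we have $\E|\bar u^t-u^*|^2=q/t$.

\section{Proof Technique: Pathwise Stability}\label{sec:technique}

Define the \emph{discrepancy} of an item sequence by
\[
D=D(\gamma)=1+\max_{f,\,I}\
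\bigg|\sum_{\tau\in I}\Big(f(\theta^\tau)-\int f\,d\bar Q\Big)\bigg|,
\]
where $f$ ranges over $v_1,\dots,v_n,y_1,\dots,y_n$ and $I$ over the intervals in
$[t]$. This quantity does not involve the algorithm.

\begin{theorem}[Pathwise Stability]\label{thm:path}
For every item sequence $\gamma$ and every agent $i$,
\[
|U_i^t-tu_i^*|,\quad|U_i^t-U_i^\gamma|,\quad
t\,|\bar b_i^t-1/n|,\quad\Envy_{i,t}\ =\ \tilde O(D).
\]
\end{theorem}

\begin{theorem}[Discrepancy of the Input]\label{thm:disc}
Let $m=1$ for $\sfC^{\mathrm{ID}}(\delta)$, let $m=\iota$ for
$\sfC^{\mathrm E}(\delta,\iota)$, and let $m=q$ and $\delta=0$ for
$\sfC^{\mathrm P}(q)$. In each case $\E[D^2]=O\big(nV^2(mt+\delta^2t^2)\big)$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:indep}--\ref{thm:periodic}]
By Theorem~\ref{thm:path}, regret and envy are $\tilde O(D)$ and
$\Err_t=\tilde O(D^2/t^2)$. Take expectations, and apply Theorem~\ref{thm:disc}
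together with $\E[D]\le\sqrt{\E[D^2]}$.
\end{proof}

The rest of this section proves the first bound of Theorem~\ref{thm:path}. The
other three are deduced in Appendix~\ref{app:pace}, and Theorem~\ref{thm:disc} is
proved in Appendix~\ref{app:input}. Fix $\gamma$, and define the \emph{surplus} of
agent $i$ at time $\tau\in\{0,\dots,t\}$ by
\[
z_i^\tau=\beta_i^*(U_i^\tau-\tau u_i^*)=\beta_i^*U_i^\tau-\tau/n.
\]

\subsection{Comparing Two Auctions}

A group that lowers its bids relative to everyone else gains no new items.

\begin{lemma}[Comparison]\label{lm:compare}
Let $x$ and $x'$ be splits of an item $\theta$ that follow $\beta$ and $\beta'$,
respectively. Suppose that $\beta_i/\beta_i'<\beta_j/\beta_j'$ for all $i\in S$ and
$j\notin S$. Then
\[
\sum_{i\in S}\beta_i'v_i(\theta)x_i\le\sum_{i\in S}\beta_i'v_i(\theta)x_i'.
\]
\end{lemma}

\begin{proof}
The left side is at most $p=\max_j\beta_j'v_j(\theta)$. We may assume that it is
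positive, so some $i\in S$ with $v_i(\theta)>0$ is a highest bidder under $\beta$.
Every $j\notin S$ then has
$\beta_j'v_j(\theta)\le(\beta_j'/\beta_j)\beta_iv_i(\theta)<\beta_i'v_i(\theta)$.
Hence $x'$ is supported on $S$, and the right side equals $p$.
\end{proof}

\subsection{No Agent Is Far Ahead}

\begin{lemma}[Individual Upper Bound]\label{lm:upper}
Let $G=nD+V\lceil D/\delta_0\rceil$. Then $z_i^\tau\le2nG$ for all $i$ and $\tau$.
\end{lemma}

\begin{proof}
Say that a nonempty set $S$ \emph{leads} at time $s$ if $z_i^s>0$ for all $i\in S$,
and $z_i^s>z_j^s$ for all $i\in S$ and $j\notin S$.

If $s\ge D/\delta_0$, then
$\bar u_i^s\le\frac1s\sum_{r\le s}v_i(\theta^r)\le1+D/s\le h$, so the truncation at
$\ell$ has no effect. The ratio $\beta_i^{s+1}/\beta_i^*$ therefore equals
$(1+nz_i^s/s)^{-1}$ when $z_i^s>0$, and it is at least $1$ otherwise. So if $S$
leads at such a time, Lemma~\ref{lm:compare} applies with
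$(\beta,\beta')=(\beta^{s+1},\beta^*)$ and gives
\begin{equation}\label{eq:lead}
z^{s+1}(S)-z^s(S)\le\sum_{i\in S}\beta_i^*\big(y_i(\theta^{s+1})-u_i^*\big).
\end{equation}

Now consider the largest surplus ever held by at most $k$ agents,
\[
M_k=\max\{z^\tau(S):\ 0\le\tau\le t,\ S\subseteq[n],\ |S|\le k\}.
\]
Note that $M_0=0$ and $M_{n+1}=M_n$. Fix $k\in[n]$, and choose $(S,\tau)$ attaining
$M_k$. Since $z^0=0$, we can take $S$ nonempty, and there is a last time
$\sigma\le\tau$ at which $S$ does not lead. Of the steps from $\sigma$ to $\tau$,
the first $\lceil D/\delta_0\rceil$ raise $z(S)$ by at most $V$ each. The remaining
steps, if any, form an interval on which \eqref{eq:lead} holds, so together they
raise it by at most $nD$. Thus $z^\sigma(S)\ge M_k-G$.

As $S$ does not lead at time $\sigma$, there is an $i\in S$ such that either
$z_i^\sigma\le0$, or $z_i^\sigma\le z_j^\sigma$ for some $j\notin S$. Put $S'=S$ in
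the first case and $S'=S\cup\{j\}$ in the second. In both cases
\[
2(M_k-G)\le2z^\sigma(S)\le z^\sigma(S\setminus\{i\})+z^\sigma(S')
\le M_{k-1}+M_{k+1}.
\]
That is, $M_k-M_{k-1}\le M_{k+1}-M_k+2G$. Summing over $k\in[n]$ gives $M_1\le2nG$.
\end{proof}

\subsection{The Agents Are Not Far Behind in Total}

\begin{lemma}[Total Lower Bound]\label{lm:lower}
For all $\tau$, we have $\sum_{i=1}^nz_i^\tau\ge-nD(h+W)-nVW$.
\end{lemma}

\begin{proof}
Fix $i$. The multiplier $\beta_i^{s+1}$ minimizes the function
\[
L_s(a)=aU_i^s-\frac sn\Big(1+\log\frac a{\beta_i^*}\Big)
\]
over $a\in[\ell,h]$. From $1+\log c\le c$ we get
$L_s(a)\ge L_{s-1}(a)+a(u_i^s-u_i^*)$. Taking $a=\beta_i^{s+1}$ gives
$\min L_s\ge\min L_{s-1}+\beta_i^{s+1}(u_i^s-u_i^*)$. Since $L_0=0$,
\[
z_i^\tau=L_\tau(\beta_i^*)\ge\min L_\tau
\ge\sum_{s=1}^\tau\beta_i^{s+1}(u_i^s-u_i^*).
\]
Each item goes to a highest bidder, so
$\langle\beta^s,u^s\rangle\ge\langle\beta^s,y(\theta^s)\rangle$. Summing over $i$,
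we obtain
\[
\sum_{i=1}^nz_i^\tau\ge
\sum_{s=1}^\tau\langle\beta^s,\,y(\theta^s)-u^*\rangle
+\sum_{s=1}^\tau\langle\beta^{s+1}-\beta^s,\,u^s-u^*\rangle.
\]
The partial sums of $y_i(\theta^s)-u_i^*$ lie in $[-D,D]$. By summation by parts
and \eqref{eq:variation}, the first sum is therefore at least $-nD(h+W)$. The
second is at least $-nVW$, by \eqref{eq:variation} and $|u_i^s-u_i^*|\le V$.
\end{proof}

Each surplus equals the total surplus minus the other $n-1$ surpluses. So
Lemmas~\ref{lm:upper} and~\ref{lm:lower} give
\begin{equation}\label{eq:Z}
Z:=\max_{i,\tau}|z_i^\tau|\le2n^2G+nD(h+W)+nVW=\tilde O(D).
\end{equation}
By \eqref{eq:range}, $|U_i^\tau-\tau u_i^*|\le nZ$ for all $\tau\le t$. This proves
the first bound of Theorem~\ref{thm:path}.

\section{Conclusion}

On any item sequence, the cumulative errors of PACE are at most $\tilde O(1)$ times
the discrepancy of $2n$ fixed functions. The guarantees for corrupted, ergodic and
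periodic input follow from one second-moment estimate. Any other moment or tail
bound on the discrepancy, for any input model, transfers to PACE in the same way.

\appendix

\section{Related Work}\label{app:related}

\paragraph{Analyses of PACE.}
The algorithm and its i.i.d.\ analysis are due to \citet{gao2021}, and the theorems
reproved here are due to \citet{liao2022}. The closest later work is
\citet{yang2024}, who remove the truncation of the multipliers, a variant that we
do not treat. Their stochastic analysis combines dual averaging with a
high-probability bound on the iterates. It gives mean-square errors
$\tilde O(\iota/t+\delta)$ for ergodic input and $\tilde O(q^2/t+\delta)$ for
independent blocks of length $q$. \citet{yang2026} analyze a related greedy rule
under i.i.d.\ input by a dual charging argument, and treat nonstationary input by
re-solving with historical samples. Their regret is measured in aggregate welfare.
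Our passage from multipliers to expenditure and envy in Appendix~\ref{app:pace} is
a pathwise version of the one in \citet{gao2021}.

\paragraph{Monotonicity in markets and scheduling.}
Lemma~\ref{lm:compare} is a form of the classical substitutes property of linear
markets. \citet{kushner2004} used the corresponding monotonicity of a limiting
differential equation to prove asymptotic convergence of proportional-fair
scheduling, which is essentially PACE without truncation. \citet{yang2026} prove
monotonicity and stability properties of offline welfare maximizers.
Lemma~\ref{lm:hindsight} below is a statement of that kind, and we claim no novelty
for it.

\paragraph{Load balancing.}
Bounding the total load of every set of $k$ nodes by a concave function of $k$ is a
known way to prove stability of balancing rules against an adversary; see
\citet{anshelevich2008}. Lemma~\ref{lm:upper} adapts this device to surpluses
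measured at equilibrium prices. Combining it with Lemma~\ref{lm:lower} to obtain a
bound linear in the discrepancy is, to our knowledge, new.

\paragraph{Online optimization.}
The telescoping step in Lemma~\ref{lm:lower} is the ``be the leader'' argument
\citep{kalai2005}, which also underlies regret bounds for dual averaging. The slow
movement of the iterates, expressed in \eqref{eq:variation}, is used for dependent
data by \citet{duchi2012} and \citet{liao2022}. Splitting a dependent sum into
martingales along residue classes, as in Appendix~\ref{app:input}, is standard and
appears in \citet{duchi2012}.

\section{Proofs for PACE}\label{app:pace}

\begin{lemma}[Hindsight Utilities]\label{lm:hindsight}
For every $\gamma$ and $i$, we have $|U_i^\gamma-tu_i^*|\le2nD$.
\end{lemma}

\begin{proof}
If $\gamma$ is degenerate, then $D\ge t$, and both $U_i^\gamma$ and $tu_i^*$ lie in
$[0,t+D]\subseteq[0,2D]$. Otherwise let $Y_i=\sum_\tau y_i(\theta^\tau)$, so that
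$|\beta_i^*Y_i-t/n|\le D$. Note that
$\beta_i^*/\beta_i^\gamma=(n/t)\beta_i^*U_i^\gamma$.

Let $S$ be the set of agents maximizing $\beta_i^*U_i^\gamma$. Apply
Lemma~\ref{lm:compare} with $(\beta,\beta')=(\beta^\gamma,\beta^*)$ and sum over
the items. This gives
$\sum_{i\in S}\beta_i^*U_i^\gamma\le\sum_{i\in S}\beta_i^*Y_i$, and hence
$\max_i\beta_i^*U_i^\gamma\le t/n+D$.

Next let $S$ be the set of minimizers, and take
$(\beta,\beta')=(\beta^*,\beta^\gamma)$. This gives
$\sum_{i\in S}\beta_i^\gamma Y_i\le\sum_{i\in S}\beta_i^\gamma U_i^\gamma$. The
ratio $\beta_i^*/\beta_i^\gamma$ is constant on $S$, so we may replace
$\beta^\gamma$ by $\beta^*$, and hence $\min_i\beta_i^*U_i^\gamma\ge t/n-D$.

Thus $|\beta_i^*U_i^\gamma-t/n|\le D$ for all $i$. Divide by $\beta_i^*\ge1/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
The first bound was proved in Section~\ref{sec:technique}. With
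Lemma~\ref{lm:hindsight}, it gives the second.

\underline{Bounding expenditure.}
We have $\|\beta^1-\beta^*\|_\infty\le h$. For $\tau\ge1$, the Lipschitz property
of $\phi$ and \eqref{eq:Z} give
$\|\beta^{\tau+1}-\beta^*\|_\infty\le nh^2\cdot nZ/\tau$. Therefore
\[
A:=V\sum_{\tau=1}^t\|\beta^\tau-\beta^*\|_\infty\le Vh+nWZ=\tilde O(D).
\]
The total expenditure $t\bar b_i^t$ is within $A$ of $\beta_i^*U_i^t=t/n+z_i^t$.
Hence $t\,|\bar b_i^t-1/n|\le A+Z$.

\underline{Bounding envy.}
On each item won by agent $k$, agent $i$ bids at most what $k$ pays. So
\[
\beta_i^*\langle v_i(\gamma),x_k\rangle
\le A+\sum_{\tau=1}^t\beta_i^\tau v_i(\theta^\tau)x_k^\tau
\le A+t\bar b_k^t
\le t/n+2A+Z
\le\beta_i^*U_i^t+2A+2Z.
\]
Dividing by $\beta_i^*\ge1/n$ gives $\Envy_{i,t}\le2n(A+Z)$.
\end{proof}

\section{Proofs for the Input Models}\label{app:input}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Fix a measurable $f:\Theta\to[0,V]$, and let $\bar f=\int f\,d\bar Q$. Let
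$\cF_\tau$ be the $\sigma$-algebra generated by the first $\tau$ items, taken to be
trivial for $\tau\le0$. Put $e_\tau=\E[f(\theta^\tau)\mid\cF_{\tau-m}]$.

\underline{Bounding the fluctuation.}
Along each residue class modulo $m$, the terms $f(\theta^\tau)-e_\tau$ are
martingale differences bounded by $V$. Doob's inequality states that
$\E[\max_{j\le N}X_j^2]\le4\E[X_N^2]$ for a square-integrable martingale $X$. For a
class with $N$ terms, the right side is at most $4V^2N$. By Cauchy--Schwarz over
the $m$ classes,
\begin{equation}\label{eq:fluct}
\E\bigg[\max_{\tau\le t}\Big|\sum_{s\le\tau}\big(f(\theta^s)-e_s\big)\Big|^2\bigg]
\le4V^2mt.
\end{equation}

\underline{Bounding the drift.}
We check that in each model, almost surely,
\begin{equation}\label{eq:drift}
\max_{\tau\le t}\Big|\sum_{s\le\tau}(e_s-\bar f)\Big|\le2V(\delta t+m).
\end{equation}
\begin{itemize}
\item \emph{Independent input.} Here $|e_s-\bar f|\le V\|Q^s-\bar Q\|_\TV$, and
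these bounds sum to at most $V\delta t$.
\item \emph{Ergodic input.} Let $c=\int f\,d\Pi$. Then $|e_s-c|\le V\delta$ for
$s>\iota$, so $\sum_{s\le t}|e_s-c|\le V(\delta t+\iota)$. Since
$\sum_{s\le t}\E[e_s]=t\bar f$, taking expectations gives
$t|\bar f-c|\le V(\delta t+\iota)$. Add the two bounds.
\item \emph{Periodic input.} The item $\theta^s$ is independent of $\cF_{s-q}$, so
$e_s=\int f\,dQ^s$. The terms $e_s-\bar f$ sum to zero over each full block, and an
incomplete block contributes at most $Vq$ in absolute value.
\end{itemize}

A sum over an interval is a difference of two partial sums. By \eqref{eq:fluct},
\eqref{eq:drift} and $m\le t$,
\[
\E\bigg[\max_I\Big|\sum_{\tau\in I}\big(f(\theta^\tau)-\bar f\big)\Big|^2\bigg]
=O\big(V^2(mt+\delta^2t^2)\big).
\]
Summing over the $2n$ functions in the definition of $D$ proves the theorem.
\end{proof}

\end{document}
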